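\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddz}{\frac{\dd z}{2i\pi}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The exterior derivative of the Malgrange form\\[3pt] from Cauchy's theorem}

\bigskip
{\bf Abstract.}
\end{center}
This note gives a short proof of Bertola's formula \cite{Corr} for the exterior derivative of the Malgrange form on a contour with intersections. The formula, vertex terms included, is the integral of one pointwise identity.

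\section{Introduction}

My aim is to simplify the proof of the main result of \cite{Corr}, which is Thm.~\ref{main} below. It computes the exterior derivative of Malgrange's form \cite{Mal} for a Riemann--Hilbert problem on a graph, and supplies a vertex term that was missing in \cite{Bert}. The formula is used in \cite{BK,BT} to find the symplectic forms of monodromy and Stokes manifolds. An analogue on Riemann surfaces is \cite[Thm.~7.4]{BNR}.

The proof in \cite{Corr} writes the variation $\Theta=\delta\G\,\G^{-1}$ of the solution as a Cauchy integral. This leads to an iterated integral with kernel $(z-w)^{-2}$, whose value depends on the order of integration. It is evaluated by excising disks, exchanging principal values, regularizing twice and rotating contours. All of this can be avoided by leaving $\Theta$ as it is. The integrand is then the jump of a holomorphic function plus a total derivative. The jump integrates to zero, and the endpoint values of the second term give the vertex contribution.

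The closest earlier argument that I know is Krichever's \cite[Sec.~6]{Kri}. For jumps independent of $z$, he expresses a symplectic form through monodromy data by integrating over the boundary of the cut surface and collecting endpoint terms; see also \cite{AM}. The point of this note is that, with Lemma~\ref{key}, this device handles arbitrary $z$-dependent jumps and proves the whole theorem. The lemma is in the spirit of the Polyakov--Wiegmann identity \cite{PW}.

The entire computation is in Section~\ref{secproof}. Like that of \cite{Corr}, it needs the solution to be regular up to the contour and differentiable in the parameters. These standard facts are used without proof in \cite{Corr}; for completeness I prove them in Section~\ref{secreg}. The application to the isomonodromic tau function is not revisited.

\section{Minimal setup}

The setting is that of \cite{Bert,Corr}, except that the jumps need not have unit determinant.

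\paragraph{The Riemann--Hilbert data}
\begin{enumerate}
\item A fixed contour $\Sigma$ on the Riemann sphere, made of finitely many oriented arcs that are $C^1$ up to their ends. The arcs meet only at their ends, and there along distinct directions. The ends form the set $\mathfrak V$ of \emph{vertices}. The $+$ side of an arc is on its left.
\item On each arc, a matrix $M(z)=M(z;t)\in GL_r(\C)$, holomorphic in $z$ near every interior point and holomorphic in the parameters $t\in\C^d$.
\item At a vertex $v$, let $\gamma_1,\dots,\gamma_n$ ($n=n_v\ge1$) be the incident arcs in counterclockwise order. Put $\epsilon_\ell=1$ if $\gamma_\ell$ leaves $v$ and $\epsilon_\ell=-1$ if it enters, and set
\[
M_\ell=M^{\epsilon_\ell}\big|_{\gamma_\ell},\qquad M_{[a:b]}=M_aM_{a+1}\cdots M_b ,
\]
an empty product being $\one$. Each vertex is of one of two kinds:
\begin{itemize}
\item \emph{essential}: the $M_\ell$ extend holomorphically to a disk around $v$, where $M_{[1:n]}\equiv\one$;
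\item \emph{inessential}: each $M_\ell$ extends holomorphically to an open sector around the direction of $\gamma_\ell$, where $M_\ell=\one+\mathcal O(|z-v|^N)$ for every $N$.
\end{itemize}
\end{enumerate}
At $v=\infty$ one uses the coordinate $1/z$. The neighbourhoods and bounds above are understood to be locally uniform in $t$. An interior point of an arc may be declared an essential vertex with $n=2$; it contributes zero to \eqref{eta} below. So we may assume that every arc has two distinct ends.

\begin{problem}\label{RHP}
Find $\G$, holomorphic and invertible off $\Sigma$, with $\G$ and $\G^{-1}$ bounded, such that $\G_+=\G_-M$ on $\Sigma$ and $\G(z_0)=\one$.
\end{problem}

From now on $t$ ranges over an open set on which Problem~\ref{RHP} is solvable. A prime denotes $\dd/\dd z$, and $\delta$ is the exterior derivative in $t$.

\subsection{The Malgrange form}

\begin{definition}
With $\Xi=\delta M\,M^{-1}$, the Malgrange form is
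\[
\omega_M=\int_\Sigma\tr\big(\G_-^{-1}\G_-'\,\Xi\big)\ddz .
\]
\end{definition}

\begin{theorem}[Thm.~2.1 of \cite{Corr}]\label{main}
We have
\begin{equation}\label{formula}
\delta\omega_M=-\frac12\int_\Sigma\tr\big(\Xi'\wedge\Xi\big)\ddz+\eta_{\mathfrak V},
\end{equation}
where
\begin{equation}\label{eta}
\eta_{\mathfrak V}=-\frac1{4i\pi}\sum_{v\in\mathfrak V}\ \sum_{1\le m<\ell\le n_v}
\tr\Big(M_{[1:m-1]}\,\Xi_m\,M_{[m:\ell-1]}\wedge\Xi_\ell\,M_{[\ell:n_v]}\Big).
\end{equation}
Here $\Xi_\ell=\delta M_\ell\,M_\ell^{-1}$, and the matrices in the inner sum are evaluated at $z=v$.
\end{theorem}

Both sides of \eqref{formula} are unchanged by a M\"obius change of $z$, and by $\G\mapsto G(t)\G$ with $G$ invertible and independent of $z$. We therefore assume that $\Sigma$ is a compact subset of $\C$ and that $\G(\infty)=\one$.

A function holomorphic off $\Sigma$ will be called \emph{continuous up to $\Sigma$} if it extends continuously to each side of each arc and to each closed sector at a vertex. Its jump is $\Delta\Phi=\Phi_+-\Phi_-$.

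\begin{proposition}\label{reg}
The matrices $\G$, $\G^{-1}$ and $\G'$ are continuous up to $\Sigma$, and depend holomorphically on $t$ in the supremum norm.
\end{proposition}

Thus $\delta$ commutes with $\dd/\dd z$, with boundary values and with integration over $\Sigma$.

\subsection{Example: a scalar problem with two vertices}

Join $0$ to $1$ by the lower semicircle, the segment and the upper semicircle. Let $\G=e^{a}$ in the lower half-disk, $\G=e^{bz}$ in the upper one, and $\G=1$ outside. The three jumps are $e^a$, $e^{bz-a}$ and $e^{-bz}$, and $\omega_M=-b\,\delta b/(4i\pi)$ is closed. The integral term in \eqref{formula} is $-\delta a\wedge\delta b/(4i\pi)$. It is cancelled by $\eta_{\mathfrak V}$, to which the vertex $0$ contributes nothing and the vertex $1$ contributes $\delta a\wedge\delta b/(4i\pi)$.

\section{Proof of Thm.~\ref{main}}\label{secproof}

For matrix-valued one-forms in $t$ write $\pair XY=\tr(X\wedge Y)$. This pairing is skew-symmetric and invariant under simultaneous conjugation. Put $\Theta=\delta\G\,\G^{-1}$.

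\begin{lemma}\label{key}
On each arc,
\begin{equation}\label{pointwise}
2\,\delta\tr\big(\G_-^{-1}\G_-'\,\Xi\big)+\pair{\Xi'}{\Xi}
=\Delta\pair{\Theta'}{\Theta}+\pair{\Theta_-}{\Theta_+}' .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Applying $\delta$ to $\G_+=\G_-M$ gives
\begin{equation}\label{jump}
F:=\Theta_+-\Theta_-=\G_-\,\Xi\,\G_-^{-1}.
\end{equation}
Let $B=\G_-^{-1}\G_-'$. The Leibniz rule gives
\[
\delta B=\G_-^{-1}\Theta_-'\G_-,\qquad \delta\Xi=\Xi\wedge\Xi,\qquad
F'=\G_-\big(\Xi'+B\Xi-\Xi B\big)\G_-^{-1},
\]
and therefore
\begin{align*}
\delta\tr(B\,\Xi)&=\pair{\Theta_-'}{F}+\tr(B\,\Xi\wedge\Xi),\\
\pair{F'}{F}&=\pair{\Xi'}{\Xi}+2\tr(B\,\Xi\wedge\Xi).
\end{align*}
Eliminating $\tr(B\,\Xi\wedge\Xi)$, we find that the left side of \eqref{pointwise} is
\[
\pair{2\Theta_-'+F'}{F}=\pair{\Theta_+'+\Theta_-'}{\Theta_+-\Theta_-}.
\]
The terms with equal subscripts give $\Delta\pair{\Theta'}{\Theta}$. The other two give $\pair{\Theta_-'}{\Theta_+}+\pair{\Theta_-}{\Theta_+'}$.
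\QED

\noindent{\bf Proof of Thm.~\ref{main}.}
Integrate \eqref{pointwise} over $\Sigma$. The coefficients of $\pair{\Theta'}{\Theta}$ are holomorphic off $\Sigma$, continuous up to $\Sigma$, and $\mathcal O(z^{-2})$ at infinity. By Cauchy's theorem in the components of the complement of $\Sigma$, its jump integrates to zero. Only the endpoint values of $\pair{\Theta_-}{\Theta_+}$ remain.

Fix a vertex $v$, of either kind. Let $\G_\ell$ and $\Theta_\ell$ be the values of $\G$ and $\Theta$ at $v$ from the sector between $\gamma_{\ell-1}$ and $\gamma_\ell$, with indices modulo $n$. If $\gamma_\ell$ leaves $v$, its endpoint term is $-\pair{\Theta_\ell}{\Theta_{\ell+1}}$. If it enters, the term is $\pair{\Theta_{\ell+1}}{\Theta_\ell}$, which is the same. Hence
\begin{equation}\label{polygon}
4i\pi\,\delta\omega_M+\int_\Sigma\pair{\Xi'}{\Xi}\,\dd z
=-\sum_{v\in\mathfrak V}\sum_{\ell=1}^{n_v}\pair{\Theta_\ell}{\Theta_{\ell+1}} .
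\end{equation}
The inner sum is the shoelace formula for twice the area of the closed polygon with corners $\Theta_\ell$, and we rewrite it in terms of the sides. Since $\G_{\ell+1}=\G_\ell M_\ell$, the sides are, as in \eqref{jump},
\[
F_\ell:=\Theta_{\ell+1}-\Theta_\ell=\G_\ell\,\Xi_\ell\,\G_\ell^{-1}.
\]
They add up to zero, and $\pair{\Theta_\ell}{\Theta_\ell}=0$, so
\[
\sum_\ell\pair{\Theta_\ell}{\Theta_{\ell+1}}
=\sum_\ell\pair{\Theta_\ell-\Theta_1}{F_\ell}
=\sum_{m<\ell}\pair{F_m}{F_\ell}.
\]
Finally,
\[
\pair{F_m}{F_\ell}=\tr\Big((\G_1^{-1}\G_m)\,\Xi_m\,(\G_m^{-1}\G_\ell)\wedge\Xi_\ell\,(\G_\ell^{-1}\G_{n+1})\Big),
\]
and the three factors in parentheses are $M_{[1:m-1]}$, $M_{[m:\ell-1]}$ and $M_{[\ell:n]}$. Thus \eqref{polygon} is \eqref{formula} multiplied by $4i\pi$.
\QED

\section{Proof of Prop.~\ref{reg}}\label{secreg}

Let $|f|$ be the sum over the closed arcs of the H\"older norms of exponent $\frac12$ of $f$, and put $\|f\|=|f|+|f'|$. Call $f$ \emph{balanced} if $|f|<\infty$ and $\sum_\ell\epsilon_\ell f|_{\gamma_\ell}(v)=0$ at every vertex. The only tool is the classical Plemelj--Privalov theorem for the transform $Cf(z)=\int_\Sigma\frac{f(w)}{w-z}\frac{\dd w}{2i\pi}$, in the following form.\footnote{The textbook statement \cite[Ch.~2]{Mus} is that the transform of a H\"older density on one smooth arc, vanishing at its ends, has that density as its jump and is H\"older up to the arc from either side, ends included, with norm controlled by that of the density. To reduce (P) to it, subtract on each arc the affine function of $z$ with the same end values as $f$. The transforms of the affine pieces are elementary. Since $f$ is balanced, their terms in $\log(z-v)$ add up to a multiple of $(z-v)\log(z-v)$.}
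\begin{quote}
(P) If $f$ is balanced, then $Cf$ is continuous up to $\Sigma$, $\Delta Cf=f$, and $|(Cf)_\pm|\le c\,|f|$.
\end{quote}

Let $\mathcal A$ consist of the matrix functions $\Phi$, holomorphic on the sphere minus $\Sigma$, such that $\Phi$ and $\Phi'$ are continuous up to $\Sigma$ and $\|\Phi\|_{\mathcal A}:=\|\Phi_+\|+\|\Phi_-\|<\infty$. By the maximum principle, $\mathcal A$ is a Banach algebra whose norm dominates $\sup\Phi$ and $\sup\Phi'$ entrywise in modulus. For $\Phi\in\mathcal A$ the jumps of $\Phi$ and $\Phi'$ are balanced, because the sums telescope. Cauchy's formula gives $\Phi-\Phi(\infty)=C\Delta\Phi$ and $\Phi'=C\Delta\Phi'$, so (P) yields
\begin{equation}\label{est}
\|\Phi-\Phi(\infty)\|_{\mathcal A}\le 2c\,\|\Delta\Phi\| .
\end{equation}
It suffices to show that $\G$ is a holomorphic function of $t$ with values in the invertible elements of $\mathcal A$.

\paragraph{Fixed $t$.}
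Let $f=\Delta\G$. Near an essential vertex, or an interior point of an arc, let $\G_\ell(z)$ be the restriction of $\G$ to the $\ell$-th sector. The bounded functions $\G_\ell M_{[1:\ell-1]}^{-1}$ agree across all the arcs, because $M_{[1:n]}\equiv\one$. By the theorems of Morera and Riemann they form one holomorphic function in a disk. So every $\G_\ell$ extends to that disk, and the functions $\epsilon_\ell f|_{\gamma_\ell}=\G_{\ell+1}-\G_\ell$ are holomorphic there with sum identically zero.

Near an inessential vertex, $\G M^{-1}$ continues $\G_-$ across the arc to a bounded holomorphic function in a thin sector. In that sector $f=\G_-(M-\one)$ vanishes to infinite order at $v$. By Cauchy's estimates, so do $f'$ and $f''$ along the arc.

Hence $f$ and $f'$ are balanced. Integration by parts gives $(Cf)'=C(f')$, since the endpoint terms cancel, and so $Cf\in\mathcal A$ by (P). The difference $\G-Cf$ is bounded and has no jump, so it is constant. Thus $\G\in\mathcal A$, and $\G^{-1}\in\mathcal A$ because it is bounded.

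\paragraph{Dependence on $t$.}
By Cauchy's estimates, $\|M(t)\|$ is locally bounded, so $t\mapsto M(t)$ is holomorphic in this norm. Fix $s$ and put $R=\G(t)\G(s)^{-1}\in\mathcal A$. Then $R(\infty)=\one$ and
\[
\Delta R=R_-K(t),\qquad K(t)=\G_-(s)\big(M(t)-M(s)\big)\G_+(s)^{-1},
\]
where $K$ is holomorphic in $t$ and $K(s)=0$. By \eqref{est},
\[
\|R-\one\|_{\mathcal A}\le \mathcal O(|t-s|)\,\|R\|_{\mathcal A},
\]
so $R\to\one$ as $t\to s$. Now let $t=s+he_j$, with $e_j$ a coordinate vector and $h\in\C$. The jump $R_-K(t)/h$ of $(R-\one)/h$ converges as $h\to0$. By \eqref{est} applied to differences, $(R-\one)/h$ converges in $\mathcal A$. So $t\mapsto\G(t)\in\mathcal A$ is continuous and has complex partial derivatives everywhere, and is therefore holomorphic.
\QED

\end{document}
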